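\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\R}{\mathbb{R}}

\title[Nef Divisors and Small Exotic Symplectic $4$-Manifolds]{Nef Divisors on Genus $2$ Fibrations and Small Exotic Symplectic $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Akhmedov and Sakall{\i} that produce minimal symplectic exotic copies of $\CP\#6\CPb$, $\CP\#7\CPb$ and $3\CP\#k\CPb$, $16\le k\le 19$, from four genus $2$ fibrations by rational blowdown. In each case, adding at most three of the plumbing spheres, with multiplicities, to a multiple of the canonical class gives a nef class. This one fact yields minimality, irreducibility and exoticness. No homology basis, inverse plumbing matrix, Seiberg--Witten invariant or monodromy factorization is computed.
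\end{abstract}

\subjclass{Primary 57R55; Secondary 57R17, 14D06}
\keywords{symplectic 4-manifold, genus two fibration, rational blowdown, nef divisor}

\maketitle

\section{Introduction}

An \emph{exotic copy} of a smooth $4$-manifold is a manifold homeomorphic but not diffeomorphic to it. The rational blowdown \cite{FS, P1} is one of the main sources of small exotic manifolds. J.~Park used it to find an exotic copy of $\CP\#7\CPb$ \cite{P2}, whose minimality was proved by Ozsv\'ath and Szab\'o by determining its basic classes \cite{OS}. Stipsicz and Szab\'o then treated $\CP\#6\CPb$ \cite{SS}. These papers start from elliptic fibrations. For other constructions of small exotic manifolds, by fiber sums or by relations in mapping class groups, see \cite{Go, AP, BK, BSS}. Akhmedov and Sakall{\i} \cite{AS} started instead from genus two fibrations with singular fibers from the list of Namikawa and Ueno \cite{NU}. Their main results give irreducible symplectic exotic copies of $\CP\#k\CPb$ for $k=6,7$ and of $3\CP\#k\CPb$ for $16\le k\le19$.

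Our aim is to prove all four main theorems of \cite{AS} by one short argument, keeping the same total spaces and using no additional surgery. In \cite{AS}, exoticness for $b_2^+=1$ comes from writing every sphere in a homology basis and inverting the plumbing matrix, and minimality is referred to the methods of \cite{OS}. For $b_2^+=3$, basic classes are followed through the surgery. We replace all of this by the following observation. The classes of the plumbing spheres vanish on the complement of the plumbing. So if a K\"ahler class on the surface is a positive multiple of the canonical class $K$ plus \emph{any} combination of these spheres, the symplectic class of the blowdown is a positive multiple of its canonical class. A symplectic $-1$ sphere would then have negative area. A nef class serves as well as a K\"ahler class (Proposition~\ref{min}), and the nef classes we need are very short. In the notation of Section~\ref{MT} they are:
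\begin{center}
\smallskip
\begin{tabular}{lll}
exotic copy of & plumbing & nef class\\ \hline
\rule{0pt}{13pt}$\CP\#7\CPb$ & $C_{11}$ & $3K+2S+a_1$\\
$\CP\#6\CPb$ & $C_{23,11}$ & $3K+2S'+a_1+e_1'$\\
$3\CP\#(21-r)\CPb$, $2\le r\le5$ & $r$ copies of $C_2$ & $2K+S_1+S_2$\\
$3\CP\#17\CPb$ & $C_6$ & $2K+S$
\end{tabular}
\smallskip
\end{center}

The closest earlier work is that of Reyes and Urz\'ua \cite[Theorem 2.3]{RU}, from whom we take the idea of proving minimality by bringing the symplectic class close to the canonical class. They assume that the spheres are holomorphic and that the contracted surface has ample canonical class, up to a crepant partial resolution. What we add is that one needs neither holomorphic spheres, nor a contraction, nor the discrepancies. This freedom is needed here (Remark~\ref{compare}), and it is what makes the classes above so short. Our way of testing nefness, by splitting a fiber class equally between two nodal fibers, follows Lee and Park \cite{LP}.

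The embeddings of $C_{11}$ and $C_{23,11}$ and the notion of $2$-nodal spherical deformation are due to \cite{AS}. We realize the deformation by explicit polynomials; the use of Chebyshev polynomials for this is classical, and algebraic splittings of genus two fibers are studied in \cite{SV}. The fibrations on $K3\#2\CPb$ are Kond\=o's \cite{Ko}. In that manifold we use different spheres from \cite{AS}, since both of the constructions given there need a correction (Remarks~\ref{fix1} and~\ref{fix2}). Disjoint $-4$ spheres in $K3\#2\CPb$ were blown down earlier by Akhmedov and J.-Y.~Park \cite{AP}, through lantern substitutions.

\section{Preliminaries and the minimality criterion}

We identify curves with their classes, and homology with cohomology.

\subsection{Rational blowdown}\label{rb}
For coprime $p>q\ge1$, let $C_{p,q}$ be the linear plumbing of spheres of squares $-r_1,\dots,-r_k$, where $p^2/(pq-1)=[r_1,\dots,r_k]$ is the Hirzebruch--Jung continued fraction. We will use $C_p=C_{p,1}$ and $C_{23,11}$, which correspond to
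\[
\frac{p^2}{p-1}=[p+2,\underbrace{2,\dots,2}_{p-2}],\qquad
\frac{529}{252}=[3,\underbrace{2,\dots,2}_{9},14,2].
\]
The boundary of $C_{p,q}$ is a lens space, whose fundamental group is generated by the meridian of either end sphere. It bounds a rational homology ball $\mathbb B_{p,q}$. The map $\pi_1(\partial\mathbb B_{p,q})\to\pi_1(\mathbb B_{p,q})$ is onto, and every diffeomorphism of the boundary extends over $\mathbb B_{p,q}$ \cite{FS, P1}. The rational blowdown replaces $C_{p,q}$ by $\mathbb B_{p,q}$.

A symplectic $4$-manifold is \emph{minimal} if it contains no symplectic sphere of square $-1$. Besides the theorems of Freedman and Rokhlin, we quote three general results about $4$-manifolds. Seiberg--Witten theory enters only through (b) and (c).

\begin{theorem}\label{known}
Let $(M,\omega)$ be a closed symplectic $4$-manifold.
\begin{enumerate}[(a)]
\item \textup{(Symington \cite{Sy})} If the spheres of $C_{p,q}\subset M$ are symplectic and meet $\omega$-orthogonally, the rational blowdown has a symplectic form equal to $\omega$ on $M\setminus C_{p,q}$.
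\item \textup{(Taubes, Li--Liu; see \cite[Lemma 3.5(2)]{LL})} If $E$ is a smoothly embedded sphere with $E^2=K_\omega\cdot E=-1$, then $E$ is homologous to a symplectic sphere. In particular $[\omega]\cdot E>0$.
\item \textup{(Hamilton--Kotschick \cite{HK})} If $M$ is minimal and simply connected, it is irreducible: in any splitting $M=M_1\#M_2$, one summand is a homotopy sphere.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $X$ be a smooth complex projective surface. A \emph{rational tree} in $X$ is a reduced nodal curve whose components are smooth rational curves and whose dual graph is a tree. A \emph{configuration} is a list $U_1,\dots,U_k$ of rational trees without common components, such that their union is nodal and $(U_i\cdot U_j)$ is the intersection matrix of a disjoint union of plumbings $C_{p,q}$.
\end{definition}

The \emph{symplectic resolution} of a node $zw=0$ replaces it by $zw=\delta$, cut off away from the node. Resolving the nodes of each $U_i$ turns it into an embedded sphere in the same class. These spheres have a plumbing neighborhood $C\subset X$, well defined up to isotopy. Write $W=X\setminus\operatorname{int}C$, and let $Y\supset W$ be the rational blowdown of all components of $C$.

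Let $\omega$ be any K\"ahler form on $X$. For small $\delta$ the spheres are symplectic and meet transversely and positively, so a small isotopy makes them $\omega$-orthogonal \cite[Lemma 2.3]{Go}. Theorem~\ref{known}(a) therefore gives a symplectic form $\omega_Y$ on the fixed smooth manifold $Y$ with
\begin{equation}\label{restrict}
[\omega_Y]|_W=[\omega]|_W,\qquad K_{\omega_Y}|_W=K_X|_W .
\end{equation}

\subsection{Nef classes and minimality}
A divisor class is \emph{nef} if it has nonnegative degree on every curve. Distinct irreducible curves meet nonnegatively, which gives the following test.
\begin{enumerate}
\item[(N)] \emph{Suppose $L$ is a nef class plus a nonnegative combination of irreducible curves. If $L$ has nonnegative degree on each of these curves, then $L$ is nef.}
\end{enumerate}

\begin{prop}\label{min}
Let $U_1,\dots,U_k$ be a configuration in $X$. Suppose that $L=mK_X+\sum c_iU_i$ is nef for some integers $m>0$ and $c_i$. Then $(Y,\omega_Y)$ is minimal for every K\"ahler form $\omega$ on $X$.
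\end{prop}

\begin{proof}
By Mayer--Vietoris, restriction $H^2(Y;\R)\to H^2(W;\R)$ is an isomorphism. For $\alpha\in H^2(X;\R)$, let $\bar\alpha\in H^2(Y;\R)$ be the class that agrees with $\alpha$ on $W$. Then $\bar U_i=0$, so $\bar L=m\bar K_X$. By \eqref{restrict}, every form $\omega_Y$ has canonical class $\bar K_X$.

Suppose $E$ is a symplectic $-1$ sphere for one of these forms. Adjunction gives $\bar K_X\cdot E=-1$. Fix an ample class $H$ on $X$. For every rational $\varepsilon>0$ the class $L+\varepsilon H$ is ample \cite[Corollary 1.4.10]{La}, hence K\"ahler. Theorem~\ref{known}(b), applied to the form it induces on $Y$, gives
\[
0<(\bar L+\varepsilon\bar H)\cdot E=-m+\varepsilon\,\bar H\cdot E .
\]
This fails for small $\varepsilon$.
\end{proof}

A \emph{dual curve} for one of the chains of a configuration is a smooth rational curve that meets $\bigcup U_i$ transversely in a single smooth point, lying on an end member of that chain. The next lemma is standard.

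\begin{lemma}\label{top}
Suppose that $X$ is simply connected, that each chain has a dual curve, and that $Y$ is minimal. Put $b^+=b_2^+(X)$ and $b^-=b_2^-(X)-k$, and assume $b^->0$. Suppose also that $16\nmid b^+-b^-$, or that some integral class of odd square is orthogonal to all $U_i$. Then $Y$ is an irreducible exotic copy of $b^+\CP\#b^-\CPb$.
\end{lemma}

\begin{proof}
Since $\pi_1(X)=1$, the group $\pi_1(W)$ is normally generated by the fundamental groups of the boundary lens spaces. The punctured dual curves kill their generators. So $\pi_1(W)=1$, and $\pi_1(Y)=1$ by van Kampen's theorem. As $C$ is negative definite of rank $k$, we have $b_2^\pm(Y)=b^\pm$. The intersection form of $Y$ is odd, either by Rokhlin's theorem or because a class orthogonal to all $U_i$ comes from $H_2(W;\mathbb Z)$. By Freedman's theorem \cite{Fr}, $Y$ is homeomorphic to $b^+\CP\#b^-\CPb$. It is irreducible by Theorem~\ref{known}(c), so it is not diffeomorphic to this connected sum.
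\end{proof}

\section{Genus two pencils and their singular fibers}

\subsection{Pencils in the Hirzebruch surface $\mathbb F_3$}\label{rat}
Regard $\mathbb F_3$ as the $(x,y)$-plane completed by the $-3$ section $C_0$ at $y=\infty$ and the ruling $R_\infty$ at $x=\infty$. Near $R_\infty\setminus C_0$ we use the coordinates $\xi=1/x$ and $\eta=y/x^3$. Let $R$ denote the class of a ruling, and also its pullback to any blowup. It is nef.

For a monic polynomial $P$ of degree $n=5$ or $6$, consider the genus two pencil
\[
y^2=P(x)+t,\qquad\text{that is,}\qquad \eta^2-\xi^6P(1/\xi)=t\,\xi^6 .
\]
Its member at $t=\infty$ is $2C_0+6R_\infty$. The other members miss $C_0$ and are smooth along $R_\infty$. Twelve blowups remove the base points and give a fibration $X_P\to\mathbb{CP}^1$ with total space $\CP\#13\CPb$. If the member at infinity has multiplicity $\mu$ at the point being blown up, the exceptional curve enters that member with multiplicity $\mu-1$. This determines the fiber at infinity.

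\smallskip
\noindent\emph{Degree $5$.} The finite members are simply tangent to $R_\infty$ at $\eta=0$. The first exceptional curve $b$ has multiplicity $5$. The second blowup is at $b\cap R_\infty$ and gives a curve $a_{10}$ of multiplicity $6+5-1=10$. The remaining ten give curves $a_9,\dots,a_1$ of multiplicities $9,\dots,1$, and a section $\sigma$. The dual graph is
\[
\begin{array}{c@{\;}c@{\;}c}
\sigma - a_1 - a_2-\cdots - a_9 - {}& a_{10} &{} - R_\infty - C_0\\
 & | & \\
 & b &
\end{array}
\]

\noindent\emph{Degree $6$.} The finite members cross $R_\infty$ transversely at $\eta=\pm1$. Over each of these points we get curves of multiplicities $5,4,3,2,1$ and then a section. The fiber is a chain $a_1,\dots,a_{11}$ with $C_0$ attached to $a_6=R_\infty$. Let $\sigma$ be the section meeting $a_1$.

\smallskip
In both cases $\sigma^2=-1$, $C_0^2=-3$, and all other components of the fiber have square $-2$. These fibers are the types VIII-4 and V* of \cite{NU}. For $P=x^n$ the only other singular fiber is $y^2=x^n$, of type VIII-1 or V. Thus $X_{x^5}$ and $X_{x^6}$ are the fibrations (VIII-1, VIII-4) and (V, V*) of \cite{GLT, AS}.

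Let $\Sigma$ be the class of a member of the pencil. On $\mathbb F_3$ we have $K=-2C_0-5R$ and $\Sigma=2C_0+6R$. Each blowup adds the exceptional class to $K$ and subtracts it from $\Sigma$. Hence
\begin{equation}\label{KR}
K_{X_P}=R-\Sigma .
\end{equation}

\subsection{Pencils in K3 surfaces}\label{K3}
We recall the fibrations of \cite[\S3]{Ko}. Let $f(u,v)$ be a binary quintic with at most double roots. The double plane $w^2=z(z^5-f(u,v))$ resolves to a K3 surface. The lines through the point $O=\{u=v=0\}$ lift to a genus two pencil. Blowing up the two points over $O$ gives a fibration on $K3\#2\CPb$ with exceptional sections $e_1,e_2$ and canonical class $e_1+e_2$.

The singular fibers correspond to the roots of $f$. The line given by a root lifts to two smooth rational curves $w=\pm z^3$, which have square $-3$ in $K3\#2\CPb$. Call them $F$ and $G$, where $F$ meets $e_1$ and $G$ meets $e_2$.
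\begin{itemize}
\item A simple root gives a fiber of type IX-2, in which $F$ and $G$ meet at one point and are simply tangent there. Indeed, the double plane is locally $w^2=z(z^5-s)$. The substitution $s=zs_1$, $w=zw_1$ resolves it to $s_1=z^4-w_1^2$, and the two curves become $w_1=\pm z^2$.
\item A double root gives a fiber of type IX-4. It has normal crossings and contains seven $-2$ curves forming a $D_7$ graph: a chain $E_1,\dots,E_5$, with $E_6$ and $E_7$ attached to $E_5$. The curves $F$ and $G$ are disjoint and are attached to $E_6$ and $E_7$ respectively.
\end{itemize}
The quintic $u^5+v^5$ gives five fibers of type IX-2. The quintic $u^2v^2(u+v)$ gives one of type IX-2 and two of type IX-4.

\section{Deformations of the singular fibers}

A \emph{$2$-nodal spherical fiber} is an irreducible rational fiber with two nodes.

\begin{lemma}\label{deform}
For $n=5,6$, the fibration $X_{x^n}$ deforms, keeping its fiber at infinity, to a fibration $X_P$ with two $2$-nodal spherical fibers.
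\end{lemma}

\begin{proof}
The centers of the twelve blowups vary holomorphically with $P$. So the $X_P$ form a smooth family over the affine space of monic polynomials of degree $n$. Take $P=x^5-5x^3+5x$ or $P=x^6-3x^2$. The identities
\begin{align*}
x^5-5x^3+5x\pm2&=(x^2\mp x-1)^2(x\pm2),\\
x^6-3x^2\pm2&=(x^2\mp1)^2(x^2\pm2)
\end{align*}
show that the fibers over $t=\pm2$ are irreducible and rational, with two nodes each.
\end{proof}

\begin{lemma}\label{pentagon}
The total space of the fibration with five fibers of type IX-2 deforms to a projective K3 surface blown up at two points, with exceptional curves $e_1,e_2$, that contains disjoint smooth rational $-4$ curves $S_1,\dots,S_5$ and smooth rational $-2$ curves $T_1,\dots,T_5$ satisfying
\[
S_j\cdot e_1=S_j\cdot e_2=1,\qquad S_i\cdot T_j=\delta_{ij}.
\]
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_5$ be the lines along the sides of a regular pentagon centered at $O$. With the line at infinity they form a sextic with $15$ nodes. Blow up the nodes and take the double cover branched along the six proper transforms. This is a K3 surface. Blow up its two points over $O$. All K3 surfaces are deformation equivalent \cite[Chapter VIII]{BHPV}, so the result is a deformation of the given total space.

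Let $m_j$ be the axis of symmetry perpendicular to $\ell_j$. Reflection in $m_j$ exchanges the other four sides in pairs, so $m_j$ passes through the two nodes where these pairs of lines cross. It meets $\ell_j$ and the line at infinity at smooth points of the sextic. The proper transform of $m_j$ therefore has square $-1$ and crosses the branch curve twice, and its preimage is a smooth rational $-2$ curve. These five curves meet only at the two points over $O$, where they have distinct tangents. Their proper transforms are the $S_j$. Let $T_j$ be the ramification curve over $\ell_j$. It meets $S_j$ once. It misses $S_i$ for $i\ne j$, because $m_i$ crosses $\ell_j$ at a node that was blown up.
\end{proof}

\begin{remark}
The two branch curves are joined by the explicit family
\[
z\,(z^5-5\lambda uvz^3+5\lambda^2u^2v^2z-u^5-v^5)=0 .
\]
At $\lambda=0$ this is the sextic of Subsection~\ref{K3}. At $\lambda=1$ the quintic factor is the pentagon $\prod_{\zeta^5=1}(z-\zeta u-\zeta^{-1}v)$.
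\end{remark}

\section{The Main Theorems}\label{MT}

The four theorems below are Theorems 5.1, 5.3, 5.4 and 5.5 of \cite{AS}. In each proof we name a configuration, dual curves and a nef class. Proposition~\ref{min} and Lemma~\ref{top} then give the conclusion. We use throughout that $K\cdot\Gamma=-2-\Gamma^2$ for a smooth rational curve $\Gamma$.

\subsection{The fibration (VIII-1, VIII-4)}

\begin{theorem}\label{VIII}
There are minimal, irreducible, symplectic exotic copies of $\CP\#7\CPb$ and of $\CP\#6\CPb$ that come from the total space of the fibration \textup{(VIII-1, VIII-4)} by a $2$-nodal spherical deformation, blowups, and the rational blowdown of $C_{11}$ and of $C_{23,11}$ respectively.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{deform} with $n=5$. Let $X\cong\CP\#17\CPb$ be the blowup of $X_P$ at the four nodes, with exceptional curves $e_1,\dots,e_4$. The two nodal fibers become disjoint smooth rational curves
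\[
A_1=\Sigma-2e_1-2e_2,\qquad A_2=\Sigma-2e_3-2e_4
\]
of square $-8$, each meeting $\sigma$ once. By \eqref{KR},
\begin{equation}\label{KX}
K_X=R-\tfrac12(A_1+A_2).
\end{equation}

\noindent\emph{Case 1: $\CP\#7\CPb$.} The rational tree $S=A_1+\sigma+A_2$ has square $-8-1-8+4=-13$. So $S,a_1,\dots,a_9$ is a configuration of type $C_{11}$, with dual curve $a_{10}$. By \eqref{KX},
\[
L:=3K_X+2S+a_1=3R+\tfrac12(A_1+A_2)+2\sigma+a_1 .
\]
From the first expression,
\[
L\cdot A_i=18-14=4,\qquad L\cdot\sigma=-3+2+1=0,\qquad L\cdot a_1=2-2=0 .
\]
Hence $L$ is nef by (N), and the blowdown is minimal. Lemma~\ref{top} applies with $b^+=1$ and $b^-=17-10=7$.

\smallskip
\noindent\emph{Case 2: $\CP\#6\CPb$.} Let $\pi:X'\to X$ blow up one of the two points of $A_1\cap e_1$, with exceptional curve $e_5$. The proper transforms $S'=\pi^*S-e_5$ and $e_1'=\pi^*e_1-e_5$ have squares $-14$ and $-2$, and meet once. The rational tree $T=a_{10}+R_\infty+C_0$ has square $-2-2-3+4=-3$. So
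\[
T,\ a_9,\ \dots,\ a_1,\ S',\ e_1'
\]
is a configuration of type $C_{23,11}$, with dual curve $b$. Since $L\cdot e_1=-3+4=1$, we have $(L+e_1)\cdot e_1=0$, and $L+e_1$ is nef by (N). As $K_{X'}=\pi^*K_X+e_5$, the class
\[
3K_{X'}+2S'+a_1+e_1'=\pi^*(L+e_1)
\]
is nef too, and the blowdown is minimal. Lemma~\ref{top} applies with $b^+=1$ and $b^-=18-12=6$.
\end{proof}

\subsection{The fibration (V, V*)}

\begin{theorem}
There is a minimal, irreducible, symplectic exotic copy of $\CP\#7\CPb$ that comes from the total space of the fibration \textup{(V, V*)} by a $2$-nodal spherical deformation, blowups, and the rational blowdown of $C_{11}$.
\end{theorem}

\begin{proof}
Case 1 above uses only \eqref{KR}, the two nodal fibers, and the chain $\sigma,a_1,\dots,a_{10}$. Subsection~\ref{rat} and Lemma~\ref{deform} provide all of these for $n=6$ as well, so the same proof applies word for word.
\end{proof}

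\begin{remark}\label{compare}
In Case 1 the sphere obtained from $S$ is not holomorphic. The class that would be the pullback of the canonical class of a contraction is $K_X+\frac1{11}(10S+9a_1+8a_2+\dots+a_9)$. It has degree $-4/11$ on $A_1$, so it is not nef. The criterion of \cite{RU} thus does not cover this configuration.
\end{remark}

\subsection{The fibrations with fibers of types IX-2 and IX-4}

\begin{theorem}
For $k=16,17,18,19$, there is a minimal, irreducible, symplectic exotic copy of $3\CP\#k\CPb$ that comes from the total space of the fibration with five fibers of type \textup{IX-2} by the rational blowdown of $21-k$ disjoint symplectic $-4$ spheres.
\end{theorem}

\begin{proof}
Give the total space $X$ the complex structure of Lemma~\ref{pentagon}, and put $r=21-k$, so that $2\le r\le5$. The curves $S_1,\dots,S_r$ form a configuration of $r$ copies of $C_2$, with dual curves $T_1,\dots,T_r$. The class
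\[
2K_X+S_1+S_2=2e_1+2e_2+S_1+S_2
\]
has degree $0$ on each of $e_1,e_2,S_1,S_2$. So it is nef, and the blowdown is minimal. The class $e_1-T_1-\dots-T_r$ has odd square and is orthogonal to $S_1,\dots,S_r$. Lemma~\ref{top} applies with $b^+=3$ and $b^-=21-r=k$.
\end{proof}

\begin{remark}\label{fix1}
The proof in \cite{AS} takes the $-4$ spheres to be resolutions of $F\cup G$ in the five fibers. Since $F$ and $G$ are tangent, $F\cdot G=2$, and such a resolution is a torus of square $-2$. Lemma~\ref{pentagon} replaces that step.
\end{remark}

\begin{theorem}
There is a minimal, irreducible, symplectic exotic copy of $3\CP\#17\CPb$ that comes from the total space of the fibration with one fiber of type \textup{IX-2} and two of type \textup{IX-4} by one blowup, symplectic resolution, and the rational blowdown of $C_6$.
\end{theorem}

\begin{proof}
Let $F_0,G_0$ be the $-3$ curves of the IX-2 fiber, and $F_1,G_1$ and $F_2,G_2$ those of the IX-4 fibers. Blow up the point where $F_0$ and $G_0$ are tangent, with exceptional curve $e_3$. We get $X\cong K3\#3\CPb$ with $K_X=e_1+e_2+e_3$. The proper transforms $F_0',G_0'$ have square $-4$ and cross once, transversely. Hence
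\[
S=(F_1+F_2+e_1)+F_0'+G_0'+(e_2+G_1+G_2)
\]
is a rational tree. It has eight components, whose squares add up to $-22$, so $S^2=-22+14=-8$. With the curves $E_j$ of the first IX-4 fiber, $S,E_6,E_5,E_4,E_3$ is a configuration of type $C_6$, with dual curve $E_2$.

The divisor $2K_X+S$ is effective, and the degrees on its components are:
\[
\begin{array}{c|ccc}
 & e_1,e_2,e_3 & F_1,F_2,G_1,G_2 & F_0',G_0'\\ \hline
K_X & -1 & 1 & 2\\
S & 2 & -2 & -2\\
2K_X+S & 0 & 0 & 2
\end{array}
\]
So it is nef, and the blowdown is minimal. Lemma~\ref{top} applies with $b^+=3$ and $b^-=22-5=17$.
\end{proof}

\begin{remark}\label{fix2}
The proof in \cite{AS} uses a $2$-nodal spherical deformation to embed $C_6$, called $P_6$ there, in $K3\#4\CPb$. That blowdown has $b_2^-=23-5=18$. The embedding above reaches the stated value $17$ and needs no deformation.
\end{remark}

\end{document}
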